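\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newenvironment{stm}[1]{\begin{thr}{\bf #1 }}{\end{thr}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\begin{center}
{\bf\Large Lie algebras of generalized forms:\\[1mm]
a global theory beyond Schwartz's impossibility result}
\end{center}
\begin{center}
Claude\\
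Autonomous unpublished manuscript
\end{center}

{\small {\sc Abstract.}
On any $n$-dimensional manifold we construct a sheaf of graded Lie algebras
that contains all Lie algebra valued currents and on which the exterior
derivative acts as a derivation. The embedding is natural under
diffeomorphisms and gauge transformations. It preserves the bracket of a smooth
form with an arbitrary current. It also preserves all brackets in the scale of
$k$-forms of class $L^{n/k}$, which includes the bounded forms. Neither property
can hold in an associative algebra of generalized functions. As a result, every
distributional connection has a curvature satisfying the Bianchi identity. For
$L^n$ connections, such as those of Lipschitz metrics, this curvature is equal
to the classical one, and not merely associated with it. We show that the
exponent $n$ is optimal.}

\section{Introduction}

Every nonlinear theory of distributions has to decide which classical products
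it will keep. By Schwartz's impossibility result (\cite{Schw}), an associative
differential algebra containing $\D'(\R)$ cannot keep the product of continuous
functions, or of $C^k$ functions for any finite $k$. Nor can it keep the product
of a smooth function with a distribution. Colombeau's algebras (\cite{C},
\cite{O}) keep the product of two smooth functions. They recover other classical
products up to an equivalence relation, called association.

The geometric development of this theory was driven by general relativity.
Geroch and Traschen (\cite{GT}) singled out a class of metrics, with square
integrable connection, whose curvature is a distribution. They showed that it is
too small to describe strings or point sources. Grosser, Kunzinger, Steinbauer
and Vickers (\cite{GKSV}) gave an intrinsic construction of a Colombeau algebra
$\hat{\mathcal G}(M)$ containing all distributions on a manifold. It has been
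extended to tensor fields and vector bundles (\cite{GKSV2}, \cite{N}) and to a
theory of generalized metrics (\cite{NV}). Connections on principal bundles are
treated in \cite{KSV}. In these theories the generalized curvature of a
nonsmooth metric is related to its classical curvature only by association
(cf.\ \cite{SV}). Even for a $C^2$ vacuum metric, the conclusion of \cite{NV} is
that the generalized Ricci tensor is associated with zero. Since association is
not compatible with multiplication, such a relation cannot be used in a further
nonlinear calculation. Theories that keep more products give up other rules:
K\"onig's products with values in an enlarged space (\cite{K}) are not
associative, and in \cite{BL} the Leibniz rule holds only in an integrated form.

Curvature and the Bianchi identity, however, do not require an associative
product. They are expressed through the exterior derivative and a graded Lie
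bracket. The purpose of this paper is to show that Schwartz's barrier does not
apply to these operations. We construct a natural sheaf $\cL_n$ of graded Lie
algebras and an embedding $\iota$ of all $\g$-valued currents into it, commuting
with $d$, such that
\[
[\iota u,\iota v]=\iota[u,v]
\]
in each of the following cases (Theorem \ref{main}):
\begin{itemize}
\item[(a)] $u$ is smooth and $v$ is an arbitrary current;
\item[(b)] $u$ is a $k$-form in $L^{n/k}_\loc$ and $v$ is an $l$-form in
$L^{n/l}_\loc$.
\end{itemize}
The Jacobi identity and the Leibniz rule hold without restriction. Hence
curvature is defined for all distributional connections, while thin shells and
impulsive waves with Lipschitz metric satisfy their field equations exactly
(Section \ref{curv}). If $n$ is replaced in (b) by any $p>n$, the resulting
algebra also satisfies the Poincar\'e lemma, with the classical constants
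(Theorem \ref{poincare}). Quadratic expressions determine elements of the
algebra of \cite{GKSV} up to association, so the distributional curvatures
computed there remain available (Theorem \ref{assoc}).

Section \ref{opt} gives the limits of such a theory for nonsolvable $\g$. The
exponent $n$ in (b) cannot be lowered. For $n\ge3$, no differential graded Lie
algebra containing the currents keeps the curvature of all square integrable
connections, so at the regularity of \cite{GT} exact consistency is impossible.
Finally, one may ask, as Schwartz did, that every partial derivative be a
derivation. Then the bracket of continuous functions can be kept if and only if
$n=1$.

The construction is by generators and relations, and the problem is to prove
that the relations do not annihilate any current. We use two known devices from
Lie theory. One is the first order neighbourhood algebra of Calaque,
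C\u ald\u araru and Tu (\cite{CCT}). The other is the HNN extension
(\cite{LS}, \cite{W}; for superalgebras see \cite{KP}), which makes a partially
defined derivation inner. We know of no earlier application of either to
distributions. The result is not a substitute for a Colombeau algebra in every
respect: it provides no associative product of scalars, and no existence theory
for differential equations is claimed.

\section{Notation and terminology, the classical brackets}\label{nota}

The ground field $\K$ is $\R$ or $\C$. We use the Koszul sign rule, and $|x|$
denotes the degree of a homogeneous element. For a graded vector space $X$ we
write $T(X)$, $\Sym^rX$ and $\Lambda^2X$ for the tensor algebra and the graded
symmetric and exterior powers, all taken algebraically over $\K$. In Sections
\ref{lemmas} and \ref{constr}, $x\wedge y$ denotes an element of $\Lambda^2X$. If
$X$ maps to a graded Lie algebra, we put $\beta(x\wedge y)=[x,y]$. We abbreviate
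``differential graded'' to dg.

Let $\h\subseteq\fk$ be graded Lie algebras. By the
Poincar\'e--Birkhoff--Witt theorem (\cite{Q}, Appendix B), the enveloping algebra
$U(\fk)$ is a free right $U(\h)$-module on the ordered monomials in a basis of a
complement of $\h$, odd letters not being repeated. Hence the functor
$\Ind E=U(\fk)\otimes_{U(\h)}E$ is exact. The length of monomials defines a
filtration $G_0\subseteq G_1\subseteq\cdots$ of $\Ind E$ with
\begin{equation}\label{pbw}
G_0=E,\qquad G_r/G_{r-1}=\Sym^r(\fk/\h)\otimes E.
\end{equation}

Let $M$ be a smooth $n$-manifold and $P\to M$ a principal $G$-bundle. Let $\g$ be
a finite dimensional Lie algebra on which $G$ acts by automorphisms. All forms
take values in the associated bundle $\g_P$. We denote by $\Om$ the sheaf of
smooth forms and by $\D'$ the sheaf of currents, i.e., of forms with
distributional coefficients. The covariant exterior derivative of a smooth
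connection on $P$ is written $D$.

For $n\le p\le\infty$ let $\Om_p\subseteq\D'$ consist of the forms whose
component of degree $k$ is in $L^{p/k}_\loc$, where $p/0=\infty$. Thus
$\Om_\infty$ is the sheaf of locally bounded forms, and
$\Om_\infty\subseteq\Om_p\subseteq\Om_n$. By H\"older's inequality, $\Om_p$ is a
sheaf of graded Lie algebras. Convergence in $\Om_p$ will mean convergence in
$L^{p/k}_\loc$ in degree $k$ if $p/k<\infty$, and locally bounded convergence
almost everywhere otherwise. It implies convergence in $\D'$, and the bracket is
sequentially continuous for it. The following fact is standard; for $p=n$ compare
\cite{GoT}.

\begin{stm}{Lemma}\label{leibniz}
If $a,b,Da,Db\in\Om_p$, then $D[a,b]=[Da,b]+(-1)^{|a|}[a,Db]$.
\end{stm}
\pr Locally $D-d$ is a derivation of order zero with smooth coefficients, so we
may take $D=d$. The identity holds for the mollifications of $a$ and $b$. These
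converge in $\Om_p$ together with their differentials. \ep

\begin{stm}{Remark}\rm
For nonabelian $\g$, neither (a) nor (b) can be obtained by tensoring $\g$ with
a commutative associative dg algebra containing the scalar currents. Property
(a) would give
$0=(\delta x)\,\mathrm{vp}\frac1x=\delta\,(x\,\mathrm{vp}\frac1x)=\delta$.
Property (b) would give $H^2=H$ for the Heaviside function, hence $2H\,dH=dH$.
Multiplying by $H$ yields $H\,dH=0$, and so $dH=0$.
\end{stm}

\section{Two enlargement lemmas}\label{lemmas}

The first lemma enlarges the Lie algebra which acts on a given module.

\begin{stm}{Lemma}\label{push}
Let $\h\subseteq\fk$ be graded Lie algebras, $N_0\subseteq N$ graded
$\h$-modules, and $j:N_0\to\fk$ an injective $\h$-linear map. Let $W$ be the
quotient of the $\fk$-module $\fk\oplus\Ind N$ by the span of the elements
\[
(x\cdot j(v),\,-x\otimes v),\qquad x\in U(\fk),\ v\in N_0 .
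\]
Then $W$ contains $\fk$ as a submodule, and $W/\fk=\Ind(N/N_0)$. The map
$v\mapsto1\otimes v$ is an $\h$-linear embedding of $N$ into $W$ which extends
$j$, and $N\cap\fk=N_0$.
\end{stm}
\pr $W$ is the pushout of $\Ind N_0\to\fk$ along the injection
$\Ind N_0\to\Ind N$. This gives the first assertion. The second follows because
$N/N_0\to\Ind(N/N_0)$ is injective. \ep

The second lemma turns such a module into a subspace of a Lie algebra. Let $W$
be a graded $\fk$-module containing the adjoint module $\fk$. We denote by
$\fk\langle W\rangle$ the graded Lie algebra generated by the vector space $W$,
subject to $[k,w]=k\cdot w$ for $k\in\fk$ and $w\in W$. In the ungraded case this
algebra and the normal form below are due to \cite{CCT}, where Koszul duality is
used. We give a direct proof.

\begin{stm}{Lemma}\label{hull}
Let $Y$ be a graded complement of $\fk$ in $W$.
\begin{itemize}
\item[(i)] Multiplication $T(Y)\otimes U(\fk)\to U(\fk\langle W\rangle)$ is
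bijective.
\item[(ii)] $W$ embeds into $\fk\langle W\rangle$. If $q\in\Lambda^2W$ and
$\beta(q)\in W$, then $q\in\fk\wedge W$.
\end{itemize}
\end{stm}
\pr (i) Moving factors from $\fk$ to the right shows surjectivity. For
injectivity we construct a representation on $T(Y)\otimes U(\fk)$. For $y\in Y$
let $\rho(y)$ be left multiplication. For $k\in\fk$ define $\rho(k)$ by recursion
on the length of words in $Y$:
\[
\rho(k)(1\otimes u)=1\otimes ku,\qquad
\rho(k)(ym)=(-1)^{|k||y|}y\,\rho(k)m+\rho(k\cdot y)m .
\]
Here $\rho$ is extended linearly to $W=\fk\oplus Y$. Put
$\Delta(k,k')=[\rho(k),\rho(k')]-\rho([k,k'])$, and let $w_\fk$ be the
$\fk$-component of $w\in W$. By construction,
\[
[\rho(k),\rho(w)]=\rho(k\cdot w)+\Delta(k,w_\fk).
\]
The Jacobi identity for operators and the module identity in $W$ now give
\[
[\Delta(k,k'),\rho(y)]=\Delta(k,(k'\cdot y)_\fk)
-(-1)^{|k||k'|}\Delta(k',(k\cdot y)_\fk).
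\]
All $\Delta(k,k')$ vanish on $1\otimes U(\fk)$. By induction on the length they
vanish everywhere. So $\rho$ is a representation of $\fk\langle W\rangle$. In it,
$y_1\cdots y_ru$ sends $1\otimes1$ to $y_1\cdots y_r\otimes u$, which proves
injectivity.

(ii) The first statement follows from (i). Write $q=q_0+q_1$ with
$q_0\in\fk\wedge W$ and $q_1\in\Lambda^2Y$. Then $\beta(q_1)$ lies both in $W$ and
in $Y\otimes Y\subseteq T(Y)$, so it is zero. The commutator map
$\Lambda^2Y\to Y\otimes Y$ is injective, hence $q_1=0$. \ep

\section{Construction of the algebra, localization}\label{constr}

Only a few properties of the inclusions $\Om\subseteq\Om_p\subseteq\D'$ will be
needed.

\begin{stm}{Definition}\label{triple}
Graded vector spaces $S\subseteq A\subseteq V$, with a differential $d$ of degree
one on $V$, form an admissible triple if the following hold.
\begin{itemize}
\item[(i)] $(S,d)$ is a dg Lie algebra, and $V$ is a dg $S$-module containing the
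adjoint module $S$.
\item[(ii)] $A$ is a graded Lie algebra, and $[s,a]=s\cdot a$ for $s\in S$,
$a\in A$.
\item[(iii)] The Leibniz rule holds for any two elements of
$B=\{a\in A: da\in A\}$.
\end{itemize}
\end{stm}
Thus $B$ is a dg Lie algebra containing $S$.

\begin{stm}{Definition}\label{defL}
Let $\cR\subseteq\Lambda^2V\oplus V$ be the span of the elements
\begin{align}
& s\wedge v-s\cdot v, \tag{R1}\\
& a\wedge a'-[a,a'], \tag{R2}\\
& da\wedge a'+(-1)^{|a|}a\wedge da'-d[a,a'], \tag{R3}
\end{align}
where $s\in S$, $v\in V$ and $a,a'\in A$. We define $L=L(S,A,V)$ as the free
graded Lie algebra on $V$ modulo the ideal generated by $\cR$. The canonical map
is denoted by $\iota:V\to L$.
\end{stm}
The differential extends to the free Lie algebra. It maps (R1) to a sum of
relations (R1), it maps (R2) to (R3), and it annihilates (R3). Hence $L$ is a dg
Lie algebra. It is universal among dg Lie algebras receiving a chain map from $V$
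which preserves the given brackets. The central fact is that the relations have
no further linear or quadratic consequences.

\begin{stm}{Theorem}\label{alg}
For every admissible triple, $\iota$ is injective, and the kernel of
$\Lambda^2V\oplus V\to L$ is exactly $\cR$.
\end{stm}
\pr It suffices to show that $\iota$ is injective and that
\begin{equation}\label{goal}
\beta(q)\in\iota(V)\quad\Longrightarrow\quad
q\in S\wedge V+A\wedge A+d(A\wedge A).
\end{equation}
Indeed, an element of the kernel then differs from an element of $\cR$ by an
element of $\ker\iota$.

{\em Step 1: the derivatives of $A$.} Put $V_1=A+dA$. This is a subcomplex of $V$,
and $d$ induces an isomorphism $A/B\to V_1/A$. Let $L_1$ be the dg Lie algebra
generated by $V_1$ subject to (R2) and (R3). We claim that $V_1$ embeds into $L_1$
and that (\ref{goal}) holds there.

Let $t$ be a symbol of degree one. By \ref{triple} (iii), the formula
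\[
b\cdot t=-(-1)^{|b|}db
\]
extends the adjoint action of $B$ on $A$ to an action on $N=A\oplus\K t$. Apply
Lemma \ref{push} to $B\subseteq A$, with $N_0=A$. We obtain an $A$-module $W_0$
containing $A$ and $t$, with $W_0/A=\Ind(\K t)$. In $A\langle W_0\rangle$ we have
$[t,b]=db$ for $b\in B$. For $a\in A$, the class of $[t,a]$ in $W_0/A$ lies in
$G_1$. Its image in $G_1/G_0$ is $\pm\bar a\otimes t$, where $\bar a\in A/B$ is
the class of $a$. Therefore
\[
j(a+da')=a+[t,a']
\]
is a well-defined injection $V_1\to W_0$, and it induces an injection
$V_1/A\to G_1$. Since $\ad t$ is a derivation, $j$ respects (R3) as well as (R2).
It thus extends to a homomorphism of graded Lie algebras
\begin{equation}\label{j}
j:L_1\to A\langle W_0\rangle .
\end{equation}
By Lemma \ref{hull}, $V_1$ embeds into $L_1$.

Now let $q\in\Lambda^2V_1$ with $\beta(q)\in V_1$. Lemma \ref{hull} (ii) and the
injectivity of $V_1/A\to W_0/A$ give $q\in A\wedge V_1$. So we may write
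\[
q\equiv\sum_i(-1)^{|a_i'|}a_i\wedge da_i'\pmod{A\wedge A}.
\]
The class of $j\beta(q)$ in $W_0/A$ is $-\sum a_ia_i'\otimes t$, and it lies in
$G_1$. By (\ref{pbw}), $\sum\bar a_i\bar a_i'=0$ in $\Sym^2(A/B)$. Hence
$\sum a_i\otimes a_i'$ is a sum of tensors of the two types
\[
a\otimes b\quad(b\in B),\qquad a\otimes a'-(-1)^{|a||a'|}a'\otimes a .
\]
Their contributions to $q$ are $\pm a\wedge db\in A\wedge A$ and
$\pm d(a\wedge a')$, respectively. This proves the claim.

{\em Step 2: the remaining elements of $V$.} For $s\in S$ and $a\in A$ we have
\[
s\cdot da=(-1)^{|s|}\big(d[s,a]-[ds,a]\big).
\]
By (R2) and (R3), the right hand side is also the bracket of $s$ and $da$ in
$L_1$. So $V_1$ is an $S$-submodule of $V$, and $V_1\to L_1$ is $S$-linear. Apply
Lemma \ref{push} to $S\subseteq L_1$ and $V_1\subseteq V$. This gives an
$L_1$-module $W$ containing $L_1$ and $V$, with
\begin{equation}\label{W}
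V\cap L_1=V_1,\qquad W/L_1=\Ind(V/V_1).
\end{equation}
The relations (R1)--(R3) hold in $L_1\langle W\rangle$, so there is a
homomorphism $L\to L_1\langle W\rangle$. Conversely, $L_1\to L$ and $\iota$ induce
an $L_1$-linear map $W\to L$, and hence a homomorphism in the other direction.
Both algebras are generated by $V$, so
\begin{equation}\label{LW}
L=L_1\langle W\rangle .
\end{equation}
By Lemma \ref{hull}, $\iota$ is injective.

Let $q\in\Lambda^2V$ with $\beta(q)\in V$. Lemma \ref{hull} (ii) gives
$q\in V_1\wedge V$. Write $q=q_1+\sum x_i\wedge e_i$, where $q_1\in\Lambda^2V_1$,
$x_i\in V_1$, and the $e_i$ are linearly independent modulo $V_1$. The class of
$\beta(q)$ in $W/L_1$ is $\sum x_i\otimes\bar e_i$, and it lies in $G_0$. By
(\ref{pbw}) its image in $(L_1/S)\otimes(V/V_1)$ vanishes, so all $x_i$ belong to
$S$. It follows that $\beta(q_1)\in V\cap L_1=V_1$. Step 1 applied to $q_1$ now
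yields (\ref{goal}). \ep

We return to the setting of Section \ref{nota}.

\begin{stm}{Definition}
Let $n\le p\le\infty$. For $U\subseteq M$ open, let $L(U)$ be the graded Lie
algebra generated by $\D'(U)$ subject to {\rm(R1)--(R3)}, with $S=\Om(U)$,
$A=\Om_p(U)$ and with $D$ in place of $d$. The sheaf $\cL_p$ associated with the
presheaf $U\mapsto L(U)$ is called the Lie algebra of generalized forms.
\end{stm}

\begin{stm}{Proposition}\label{local}
\begin{itemize}
\item[(i)] $\cL_p$ does not depend on the choice of the smooth connection. Every
$D$ extends uniquely to a derivation of $\cL_p$.
\item[(ii)] In a local trivialization near $x\in M$, the stalks
$\Om_x\subseteq\Om_{p,x}\subseteq\D'_x$ form an admissible triple, and
$\cL_{p,x}=L(\Om_x,\Om_{p,x},\D'_x)$.
\end{itemize}
\end{stm}
\pr (i) The difference of two covariant derivatives is an operator of order zero
which restricts to a derivation of $\Om_p$. So the two versions of (R3) differ by
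a sum of relations (R2). Next, $D$ maps (R1) to a sum of relations (R1), and (R2)
to (R3). It maps (R3) to a sum of relations (R2), since $D^2$ is again a
derivation of order zero.

(ii) Admissibility follows from Lemma \ref{leibniz}. Free Lie algebras and
quotients commute with direct limits. \ep

\section{Embedding of currents, the Poincar\'e lemma}

We can now state the main result. Its strongest case is $p=n$.

\begin{stm}{Theorem}\label{main}
Let $n\le p\le\infty$. The sheaf $\cL_p$ of graded Lie algebras and the linear
sheaf morphism $\iota:\D'\to\cL_p$ have the following properties.
\begin{itemize}
\item[(i)] $\iota$ is injective.
\item[(ii)] The covariant exterior derivative $D$ of every smooth connection is a
derivation of $\cL_p$, and $D\iota=\iota D$. If the connection is flat, $\cL_p$
is a sheaf of dg Lie algebras.
\item[(iii)] $[\iota s,\iota v]=\iota[s,v]$ for all $s\in\Om$ and $v\in\D'$.
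\item[(iv)] $[\iota a,\iota b]=\iota[a,b]$ for all $a,b\in\Om_p$.
\item[(v)] Isomorphisms of principal bundles, covering arbitrary
diffeomorphisms, act functorially on $\cL_p$ and commute with $\iota$.
\end{itemize}
\end{stm}
\pr By Proposition \ref{local} (ii) and Theorem \ref{alg}, $\iota$ is injective on
every stalk. Statement (ii) follows from Proposition \ref{local} (i), since the
derivation $D^2$ is determined by its values on $\iota(\D')$. Statements (iii)
and (iv) are (R1) and (R2). A bundle isomorphism preserves $\Om$, $\Om_p$, $\D'$
and the classical brackets, and it maps smooth connections to smooth connections.
So (v) also follows from Proposition \ref{local} (i). \ep

The sheaf $\cL_p$ is much larger than $\D'$, and it has nonzero elements of
degree greater than $n$. For $p>n$ it nevertheless has the same cohomology. In
particular, there is no analogue of Colombeau's generalized constants.

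\begin{stm}{Theorem}\label{poincare}
Let $P$ be trivial, $D=d$ and $n<p\le\infty$. Then $\cL_p$ is a resolution of the
constant sheaf $\g$.
\end{stm}
\pr We work on a stalk, with the notation of the proof of Theorem \ref{alg}.

{\em Step 1: $B\to V$ is a quasi-isomorphism.} The cohomology of $V$ is $\g$, in
degree zero. On a ball, the averaged cone operator of \cite{IL}, Section 4,
assigns to a closed form $a\in L^q$ $(q>1)$ of positive degree a primitive bounded
pointwise by $C|x|^{1-n}*|a|$. Since $p>n$, this kernel lies in $L^{p'}_\loc$,
where $1/p+1/p'=1$. By Young's inequality, a closed $k$-form in $L^{p/k}$ has a
primitive in $L^{p/(k-1)}$. So $B$ also has cohomology $\g$.

{\em Step 2: $U(B)\to U(L_1)$ is a quasi-isomorphism.} By (R2) and (R3), $V_1$ is
a $B$-submodule of $L_1$. Put $\bar A=A/B$. Then $V_1/B=\bar A\oplus d\bar A$, and
$d$ is injective on $\bar A$. Filter $U(L_1)$ by the subcomplexes $F_m$ spanned by
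products of elements of $V_1$ with at most $m$ factors outside $B$. Let $Q$ be the
quotient of the dg algebra $T(V_1/B)\rtimes U(B)$ by the relations
\[
[c,c']=0,\qquad [dc,c']+(-1)^{|c|}[c,dc']=0\qquad(c,c'\in\bar A).
\]
Give $B$ weight zero and $V_1/B$ weight one. There is a natural surjection
$Q\to\operatorname{gr}U(L_1)$, and we claim that it is bijective.

In $Q$ the expression
\[
y_{c_1\cdots c_r}=(-1)^{|c_r|}[c_1,[c_2,\dots,[c_{r-1},dc_r]\dots]]
\]
is graded symmetric in $c_1,\dots,c_r$. We have $[c,y_\mu]=y_{c\mu}$. Move first
the factors from $B$ and then those from $\bar A$ to the right. This shows that
$Q$ is spanned by the words
\[
y_{\mu_1}\cdots y_{\mu_s}\,\mu_0\,u .
\]
Here the $\mu_i$ are ordered monomials in a basis of $\bar A$, nonempty for
$i\ge1$, and $u$ runs through a basis of $U(B)$. Lift the basis of $\bar A$ to $A$,
and so lift the words to $U(L_1)$. By induction on $m$, the lifted words of weight
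at most $m$ span $F_m$. The map (\ref{j}) sends $y_\mu$ to $-\mu\cdot t$. These
elements are linearly independent in $W_0/A$ by (\ref{pbw}). Lemma \ref{hull} (i),
with a complement $Y$ containing them, shows that the lifted words are linearly
independent. The claim follows.

Define a derivation $h$ of degree $-1$ of $T(V_1/B)\rtimes U(B)$ by $h(B)=0$,
$h(c)=0$ and $h(dc)=c$. This is compatible with the action of $B$, because
\[
b\cdot dc=(-1)^{|b|}\big(d(b\cdot c)-db\cdot c\big).
\]
The derivation $dh+hd$ is multiplication by the weight, as one checks on
generators. Since $h[c,c']=0$ and $hd[c,c']=2[c,c']$, the derivation $h$ descends
to $Q$. Hence $F_m/F_{m-1}$ is acyclic for $m\ge1$, while $F_0=U(B)$.

{\em Step 3: $U(L_1)\to U(L)$ is a quasi-isomorphism.} The complex $V_1/B$ is
acyclic, and so is $V/B$ by Step 1. Hence $V/V_1$ is acyclic. By (\ref{W}),
(\ref{pbw}) and the K\"unneth formula, $W/L_1$ is acyclic. Filter $U(L)$ by the
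number of factors from $W$ which are not in $L_1$. By (\ref{LW}) and Lemma
\ref{hull} (i), the successive quotients are $(W/L_1)^{\otimes r}\otimes U(L_1)$.
They are acyclic for $r\ge1$.

In characteristic zero, a dg Lie algebra is a natural direct summand of its
enveloping algebra as a complex (\cite{Q}, Appendix B). By Steps 2 and 3,
$B\to L$ is therefore a quasi-isomorphism. \ep

\section{Association}

We next compare $\cL_p$ with the algebra of \cite{GKSV}. Let $U\subseteq\R^n$ be
a chart over which $P$ is trivialized. A smoothing kernel in the sense of
\cite{GKSV}, Definition 3.3, is given on $U$ by smooth functions $k_\eps(x,y)$
with $\int k_\eps(x,y)\,dy=1$. For $x$ in a compact set and small $\eps$ they
satisfy
\begin{equation}\label{kernel}
k_\eps(x,y)=0\ \text{ if }|x-y|>C\eps,\qquad
|(\partial_x+\partial_y)^\alpha k_\eps(x,y)|\le C_\alpha\eps^{-n}.
\end{equation}
Let $\Phi_\eps$ be the corresponding operator, applied to each coefficient of a
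current.

Call a section $q$ of $\cL_p$ {\em quadratic} if it is locally a finite sum
\[
q=\iota w+\sum_i[\iota u_i,\iota v_i]
\]
with currents $w,u_i,v_i$. The same expression can be formed with coefficients in
$\hat{\mathcal G}(U)$. Its value on a smoothing kernel is
\[
q_\eps=\Phi_\eps w+\sum_i[\Phi_\eps u_i,\Phi_\eps v_i].
\]

\begin{stm}{Theorem}\label{assoc}
If $q=0$ in $\cL_p$, then $q_\eps\to0$ in $\D'$ for every smoothing kernel. Thus
a quadratic section locally determines, up to association, a form with
coefficients in $\hat{\mathcal G}$.
\end{stm}
\pr Let $\Phi^\alpha_\eps$ be the operator with kernel
$k^\alpha_\eps=(\partial_x+\partial_y)^\alpha k_\eps$. Then
\begin{equation}\label{comm}
\partial_j\Phi_\eps^\alpha=\Phi_\eps^\alpha\partial_j+\Phi_\eps^{\alpha+e_j},
\qquad \int k_\eps^\alpha(x,y)\,dy=0\quad(\alpha\ne0).
\end{equation}
By (\ref{kernel}) and the usual argument for approximate identities, we have
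$\Phi_\eps a\to a$ and $\Phi_\eps^\alpha a\to0$ $(\alpha\neq0)$ in $\Om_p$, for
$a\in\Om_p$. For continuous $a$ the convergence is locally uniform. By
(\ref{comm}) it follows that $\Phi_\eps s\to s$ in $C^\infty$ for smooth $s$.

The bounds (\ref{kernel}) also give
$k^\alpha_\eps(y-z,y)-k_\eps^\alpha(y,y+z)=O(|z|\eps^{-n})$. Hence
\[
\int k_\eps^\alpha(x,y)\,dx=\int k_\eps^\alpha(y,x)\,dx+O(\eps).
\]
So the preceding argument applies to the transposed operators acting on test
functions. We conclude that $\Phi_\eps v\to v$ in $\D'$ for every current $v$.

The assertion is local. By Theorem \ref{alg} it suffices to check it for the three
types of relations. For (R1) and (R2) it follows from the convergence just proved.
For (R3), note that $d\Phi_\eps a-\Phi_\eps da\to0$ in $\Om_p$ by (\ref{comm}).
Therefore
\[
[\Phi_\eps da,\Phi_\eps a']+(-1)^{|a|}[\Phi_\eps a,\Phi_\eps da']
\]
has the same limit as $d[\Phi_\eps a,\Phi_\eps a']$, namely $d[a,a']$. \ep

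It is therefore meaningful to call a quadratic section $q$ {\em associated} with a
current $w$ if $q_\eps\to w$ for all charts, trivializations and smoothing kernels.

\section{Connections and curvature}\label{curv}

In this section $p=n$. We assume that $\g$ contains the Lie algebra $\g_0$ of $G$
and that $\g_0$ acts on $\g$ by the bracket. A distributional connection is
$\nabla=\nabla_0+a$, where $\nabla_0$ is smooth and $a$ is a $\g_0$-valued current
of degree one. Let $D_0$ and $F_0$ be the covariant derivative and the curvature
of $\nabla_0$. We set
\[
D_\nabla=D_0+[\iota a,\,\cdot\,],\qquad
F_\nabla=\iota F_0+D_0\iota a+\tfrac12[\iota a,\iota a].
\]

\begin{stm}{Theorem}\label{conn}
Let $\nabla$ be any distributional connection.
\begin{itemize}
\item[(i)] $D_\nabla$ and $F_\nabla$ do not depend on $\nabla_0$. They are
covariant under smooth gauge transformations and, more generally, under all
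isomorphisms of principal bundles.
\item[(ii)] $D_\nabla^2=[F_\nabla,\,\cdot\,]$ and $D_\nabla F_\nabla=0$.
\item[(iii)] If $a\in L^2_\loc$, then $F_\nabla$ is associated with the classical
distributional curvature $F$.
\item[(iv)] If $a\in L^n_\loc$, then $F_\nabla=\iota F$.
\end{itemize}
\end{stm}
\pr Replace $\nabla_0$ by $\nabla_0+\theta$, with $\theta$ smooth. By \ref{main}
(iii), the new covariant derivative agrees with $D_0+[\iota\theta,\cdot\,]$ on
$\iota(\D')$, and hence on $\cL_n$. Substituting
$F_0+D_0\theta+\frac12[\theta,\theta]$ for $F_0$ and $a-\theta$ for $a$ then leaves
both expressions unchanged. Covariance follows from \ref{main} (v).

In the same way $D_0^2=[\iota F_0,\cdot\,]$ on $\cL_n$. Since $D_0F_0=0$, statement
(ii) follows from the Leibniz and Jacobi identities, as in the smooth case.
Statement (iii) holds because $\Phi_\eps a\to a$ in $L^2_\loc$. Statement (iv)
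follows from \ref{main} (iv). \ep

\begin{stm}{Remark}\rm
If $a\notin L^n_\loc$, then $F_\nabla$ is not in $\iota(\D')$. Indeed, all
relations have zero image in $\Lambda^2(V/A)$, whereas a nonzero odd element has a
nonzero square there. For such connections the link with distributions is provided
by Theorem \ref{assoc}.
\end{stm}

For gravitation let $n=4$, let $G$ be the proper orthochronous Lorentz group, and
let $\g$ be the complexification of $\mathfrak{so}(1,3)\ltimes\R^4$. Let $e$ be any
$\R^4$-valued current of degree one, regarded as a coframe. Its torsion is
$T=D_\nabla\iota e$. By \ref{conn} (ii), both Bianchi identities hold:
\[
D_\nabla T=[F_\nabla,\iota e],\qquad D_\nabla F_\nabla=0 .
\]
Denote by $\pm$ the components in the two simple ideals of
$\mathfrak{so}(1,3)\otimes\C$, and put
\[
F^\pm=\iota F_0^\pm+D_0\iota a^\pm+\tfrac12[\iota a^\pm,\iota a^\pm],\qquad
E=i\,[F^+-F^-,\iota e].
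\]
The proof of \ref{conn} (i) applies to $F^\pm$, because
$[\iota\theta^\mp,\iota a^\pm]=0$ for smooth $\theta$. So $E$ is covariantly
defined for all distributional $e$ and $\nabla$. For smooth fields the duality
operator acts on the two ideals as $\pm i$. Hence $E$ is then, up to sign, the
Einstein $3$-form $\frac12\epsilon^a{}_{bcd}F^{cd}\wedge e^b$.

\begin{stm}{Corollary}
Let $g$ be a continuous Lorentzian metric of class $W^{1,4}_\loc$ on a
$4$-manifold, for instance a locally Lipschitz one. Let $e$ be a local orthonormal
coframe of the same regularity and $\nabla$ its Levi-Civita connection. Then
$T=0$, and $F_\nabla$ and $E$ are the images under $\iota$ of the classical
distributional curvature and Einstein forms. In particular, $E=0$ if and only if
$g$ is a distributional solution of the vacuum equations.
\end{stm}
\pr We have $a,e,D_0e\in\Om_4$. By \ref{main} (iv), all brackets that occur are
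classical, except possibly $[D_0\iota a^\pm,\iota e]$. By the Leibniz rule this
equals $\iota\big(D_0[a^\pm,e]+[a^\pm,D_0e]\big)$, which is how the classical
product is defined. \ep

\section{Optimality}\label{opt}

In this section $P$ is trivial and $\g$ is not solvable. By Levi's theorem, $\g$
contains a real subalgebra isomorphic to $\mathfrak{so}(3)$ or
$\mathfrak{so}(2,1)$. Hence there are $X,Y,Z_1,Z_2\in\g$ with
\begin{equation}\label{XY}
X=[Z_1,Y],\qquad Y=[Z_2,X],\qquad [X,[X,Y]]\ne0 .
\end{equation}
We first show that the exponent in Theorem \ref{main} cannot be lowered. The proof
uses the map $x/|x|$, familiar from the theory of distributional Jacobians
(cf.\ \cite{B}).

\begin{stm}{Theorem}\label{sharp}
Let $U\subseteq\R^n$ be open and nonempty, and let $2\le p\le\infty$. The following
are equivalent.
\begin{itemize}
\item[(i)] There is an injective chain map $\iota$ from $\D'(U)$ into a dg Lie
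algebra such that $[\iota u,\iota v]=\iota[u,v]$ whenever $u$ is a $k$-form in
$L^{p/k}_\loc$, $v$ is an $l$-form in $L^{p/l}_\loc$, $k,l\ge1$ and $k+l\le p$.
\item[(ii)] $p\ge n$.
\end{itemize}
\end{stm}
\pr Theorem \ref{main} gives (ii)$\Rightarrow$(i). Suppose that (i) holds with
$p<n$. Put $m=\lfloor p\rfloor+1$, so that $3\le m\le n$ and $m-1\le p<m$. We may
assume that $0\in U$. Write $x=(x',x'')$ with $x'\in\R^m$, and let
$\pi(x)=x'/|x'|\in S^{m-1}$.

If $\alpha$ is a smooth scalar $k$-form on $S^{m-1}$, then
$\pi^*\alpha=O(|x'|^{-k})$, so $\pi^*\alpha\in L^{p/k}_\loc$. Apply Stokes' theorem
on $\{|x'|>r\}$ and let $r\to0$. This gives $d\pi^*\alpha=\pi^*d\alpha$ for
$k\le m-2$, and
\begin{equation}\label{flux}
d\pi^*\alpha=\Big(\int_{S^{m-1}}\alpha\Big)\,\delta(x')\,
dx^1\wedge\dots\wedge dx^m\qquad(k=m-1).
\end{equation}
For $Z\in\g$ write $\alpha_Z=\iota(\pi^*\alpha\otimes Z)$. By (i),
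\begin{equation}\label{ret}
[\alpha_Z,\gamma_{Z'}]=(\alpha\wedge\gamma)_{[Z,Z']}
\end{equation}
whenever $\alpha$ and $\gamma$ have positive degrees with sum at most $m-1$.

Fix a chart $(y^1,\dots,y^{m-1})$ of the sphere. We claim that
$[\alpha_X,\gamma_Y]=0$ if $\alpha$ and $\gamma$ have compact support in this chart
and positive degrees $k,l$ with $k+l=m$. We may take $\alpha=f\,dy^I$ and
$\gamma=h\,dy^J$. As $m\ge3$ and the first two equations in (\ref{XY}) are
symmetric, we may also assume that $k\ge2$. The sets $I$ and $J$ have a common
index $i$. Factor $\alpha=\alpha'\wedge\alpha''$, where $\alpha'=\chi\,dy^i$ for a
cut-off function $\chi$. By (\ref{ret}),
\[
\alpha_X=[\alpha'_{Z_1},\alpha''_Y],\qquad
[\alpha'_{Z_1},\gamma_Y]=0,\qquad [\alpha''_Y,\gamma_Y]=0 .
\]
The second equation holds because $\alpha'\wedge\gamma=0$, and the third because
$[Y,Y]=0$. In each case the total degree is at most $m-1$. The Jacobi identity
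proves the claim.

Now choose a $1$-form $\alpha$ and an $(m-2)$-form $\gamma$, compactly supported in
the chart, with $\int\alpha\wedge\gamma=1$. By (\ref{ret}), the Leibniz rule and
the claim,
\[
d\big((\alpha\wedge\gamma)_{[X,Y]}\big)
=[(d\alpha)_X,\gamma_Y]-[\alpha_X,(d\gamma)_Y]=0 .
\]
By (\ref{flux}) the left hand side is the image of a nonzero current. This
contradicts the injectivity of $\iota$. \ep

\begin{stm}{Corollary}
Let $n\ge3$ and $2\le p<3$. There is no injective chain map $\iota$ from $\D'(U)$
into a dg Lie algebra such that
$d\iota a+\frac12[\iota a,\iota a]=\iota(da+\frac12[a,a])$ for all $1$-forms
$a\in L^p_\loc$.
\end{stm}
\pr By polarization this property is equivalent to \ref{sharp} (i), in which only
$k=l=1$ occurs. \ep

For $3\le p<n$ we do not know when this weaker requirement, on the curvature
alone, can be met.

Finally we consider Lie derivatives, which are derivations of the algebra of
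\cite{GKSV}. If one takes $A=S=\Om$ in Definition \ref{defL}, they preserve $\cR$
and so extend to derivations of $L$. Thus they are compatible with \ref{main}
(iii). The next theorem shows that for $n\ge2$ they are incompatible with
\ref{main} (iv). It also shows that on the line the literal Lie analogue of
Schwartz's theorem is false.

\begin{stm}{Theorem}
Let $k\ge0$ be an integer. The following are equivalent.
\begin{itemize}
\item[(i)] There are a Lie algebra with derivations $\partial_1,\dots,\partial_n$
and a linear embedding of $\D'(\R^n)\otimes\g$ into it which commutes with all
$\partial_j$ and preserves the bracket of $C^k$ functions.
\item[(ii)] $n=1$.
\end{itemize}
Here $\D'(\R^n)$ denotes the space of scalar distributions.
\end{stm}
\pr (i)$\Rightarrow$(ii). Suppose that $n\ge2$, and omit the embedding from the
notation. Let $\ell,\ell'$ be linearly independent linear forms and $Z,Z'\in\g$. For
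$f,h\in C^k(\R)$ we have
\begin{equation}\label{trans}
[f(\ell)Z,h(\ell')Z']=f(\ell)h(\ell')[Z,Z'].
\end{equation}
Differentiate repeatedly along constant vector fields which annihilate one of the
two linear forms and not the other. This extends (\ref{trans}) to all
distributions $f,h$ of finite order, the product on the right being a tensor
product.

Let $x,y$ be the first two coordinates, and put
\[
u=\delta(x)X,\qquad v=\delta(y)X,\qquad
w=\big(\log|x+y|-\log|x+2y|\big)Y .
\]
By (\ref{trans}),
\[
[u,v]=0,\qquad [v,w]=0,\qquad [u,w]=-(\log2)\,\delta(x)[X,Y].
\]
The Jacobi identity gives $[v,[u,w]]=0$. But by (\ref{trans}) and (\ref{XY}),
\[
[v,[u,w]]=-(\log2)\,\delta(x)\delta(y)[X,[X,Y]]\neq0 .
\]

(ii)$\Rightarrow$(i). It suffices to treat $k=0$. Let $A=C^0(\R,\g)$ and
$B=C^1(\R,\g)$. Let $B$ act on $A\oplus\K t$ by the adjoint action and by
$b\cdot t=-b'$, all elements having degree zero. Lemmas \ref{push} and \ref{hull}
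give a Lie algebra $\fk=A\langle W_0\rangle$ which contains $A$ and $t$, and in
which $[t,b]=b'$ for $b\in B$.

Let $(c_i)$ be a basis of a complement of $B$ in $A$. Let $V_1$ be the span of all
derivatives of elements of $A$. The derivatives $c_i^{(r)}$, $r\ge1$, form a basis
of a complement of $A$ in $V_1$. Define $j:V_1\to\fk$ by $j|_A=\mathrm{id}$ and
$j(c_i^{(r)})=(\ad t)^rc_i$. Then $j(v')=[t,j(v)]$ for all $v\in V_1$.

By (\ref{pbw}), $t$ and the $[t,c_i]$ are linearly independent in $W_0/A$. By
Lemma \ref{hull} (i), the elements $(\ad t)^{r-1}[t,c_i]$ are then linearly
independent modulo $A$. So $j$ is injective. Apply Lemma \ref{push} to
$\K t\subseteq\fk$ and $V_1\subseteq\D'(\R)\otimes\g$, with $t$ acting by
differentiation, and call the resulting module $W$. By Lemma \ref{hull}, the Lie
algebra $\fk\langle W\rangle$ with the derivation $\ad t$ has the required
properties. \ep

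\end{document}
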